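\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Perfectly Balanced Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the maximum degree of an $n$-vertex planar graph be if we want to guarantee a $k$-coloring whose classes differ in size by at most one? We show that the answer is $\Theta(\sqrt n)$ for five colors, $\Theta(n)$ for six colors, and $(1-4/k-o(1))n$ for every $k\ge 7$. For $k\ge 10$ and large $n$, we characterize the planar graphs that have such a coloring by a condition on pairs of vertices. We also disprove a conjecture of Cranston and Mahmoud for five, six, seven, and eight colors.
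\end{abstract}

\section{Introduction}

The four-color theorem \cite{AH77} splits every planar graph into four independent sets, but it says nothing about their sizes. Kawarabayashi, Yoneda, and Yoneda \cite{KYY26} recently showed that, for $k\ge4$, every planar graph with $n\ge3$ vertices has a $k$-coloring whose classes have at most $\lceil (n-2)/(k-2)\rceil$ vertices each. The graph $K_{1,1,n-2}$ shows that this is optimal.

That example owes its imbalance to two vertices that are adjacent to everything. It is natural to ask whether such vertices are the only reason why the ideal class size $n/k$ can be out of reach. We show that the answer depends sharply on the number of colors.

\subsection{Equitable Coloring}

A proper $k$-coloring is \emph{equitable} if every class has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices. By the Hajnal--Szemer\'edi theorem \cite{HS70}, one exists whenever $k$ exceeds the maximum degree $\Delta$. Sparse graphs often need far fewer colors; see the survey \cite{KKX25}. Two results on trees serve as models. Bollob\'as and Guy \cite{BG83} proved that a tree with $n\ge 3\Delta-8$ is equitably $3$-colorable. Later it was shown that, for $k\ge3$, a tree is equitably $k$-colorable exactly when each vertex lies in an independent set of size $\lfloor n/k\rfloor$ \cite{CL94,Cha09}.

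The known planar analogues use many more colors. Kostochka, Nakprasit, and Pemmaraju \cite{KNP05} proved that $k\ge80$ colors suffice when $\Delta\le n/15$. Cranston and Mahmoud \cite{CM25} proved that $4s$ colors suffice when $\Delta\le (s-2)n/(4s)$, which allows a linear maximum degree with twelve colors. They also showed that four colors can fail for arbitrarily large planar graphs with $\Delta=7$.

\subsection{Placing Two Vertices}

Say that two vertices \emph{can be placed} if they lie in the union of two disjoint independent sets of sizes $\lfloor n/k\rfloor$ and $\lfloor (n+1)/k\rfloor$. If $n\ge 2k$ and the graph is equitably $k$-colorable, then every two vertices can be placed: take two classes that cover them and discard surplus vertices.

Cranston and Mahmoud \cite{CM25} proved that, for $k\ge40$, a planar graph is equitably $k$-colorable if its two vertices of largest degree can be placed. They conjectured that this holds for all $k\ge5$.

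\subsection{Our Contributions}

Let $D_k(n)$ be the largest $D<n$ such that every $n$-vertex planar graph with $\Delta\le D$ is equitably $k$-colorable. Our first result is the planar counterpart of the Bollob\'as--Guy theorem.

\begin{theorem}\label{thm:degree}
There is a constant $\kappa>0$ such that, as $n\to\infty$:
\begin{enumerate}
\item[(a)] $\kappa\sqrt n\le D_5(n)\le 2\sqrt n+2$;
\item[(b)] $\kappa n\le D_6(n)\le \frac{7}{27}n+O(1)$;
\item[(c)] $D_k(n)=\left(1-\frac4k-o(1)\right)n$ for every fixed $k\ge7$.
\end{enumerate}
\end{theorem}

Thus six is the least number of colors that tolerates a linear maximum degree. Since $7/27<1/3$, seven is the least number for which the formula in (c) holds. Our second result needs no degree assumption.

\begin{theorem}\label{thm:char}
Fix $k\ge10$. A sufficiently large planar graph is equitably $k$-colorable if and only if every two of its vertices can be placed.
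\end{theorem}

\begin{theorem}\label{thm:counter}
The conjecture of Cranston and Mahmoud fails for arbitrarily large graphs for each $k\in\{5,6,7,8\}$. For $k\in\{5,6\}$, even the statement of Theorem~\ref{thm:char} fails.
\end{theorem}

Theorem~\ref{thm:char} also determines, for each individual large planar graph and $k\ge10$, how small the largest color class can be made (Corollary~\ref{cor:bounded}). Our positive results all require $n$ to be large, and the constant $\kappa$ that we obtain is very small.

Several ingredients come from earlier work. As in \cite{KYY26}, we start from an arbitrary $4$-coloring and rebalance it. Using a spare color to permute colors across a few layers is an idea from precoloring extension, due to Albertson and to Albertson and Moore \cite{Alb98,AM99}. Deleting boundedly many vertices to make balls small is a standard device in sparsity theory \cite{NO12}. Removing the classes of two troublesome vertices first follows \cite{CM25}.

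\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects the tools that we cite, and Section~\ref{sec:overview} explains the plan. Section~\ref{sec:proof} proves the lower bounds in Theorem~\ref{thm:degree}. Section~\ref{sec:cons} derives Theorem~\ref{thm:char} and gives the constructions for the upper bounds and for Theorem~\ref{thm:counter}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Convention and Notation.}
Graphs are finite and simple, $G=(V,E)$ has $n$ vertices, and $[k]=\{1,\dots,k\}$. We write $N(v)$ for the neighborhood of $v$. The \emph{$r$-ball} around $v$ is the set of vertices at distance at most $r$ from $v$. In Sections~\ref{sec:overview} and~\ref{sec:proof}, the word \emph{class} refers to a fixed $4$-coloring $\varphi$, and the word \emph{color} refers to the $k$-coloring under construction.

\paragraph{Two Sparsity Tools.}
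Given a linear order on $V$, a vertex $u$ is \emph{$\rho$-reachable} from $v$ if $u$ is the least vertex of some $v$--$u$ path of length at most $\rho$.

\begin{proposition}[\cite{HOQ17}]\label{prop:wcol}
For every $\rho\ge1$, every planar graph has a vertex order in which at most $\binom{\rho+2}{2}(2\rho+1)$ vertices are $\rho$-reachable from each vertex.
\end{proposition}

\begin{proposition}[\cite{KPR93,AGG19}]\label{prop:padded}
For all $r\ge1$ and $\eps>0$ there is an integer $\rho$ with the following property. The vertices of every planar graph $H$ can be partitioned so that any two vertices of a part are at distance at most $\rho$ in $H$, and all but at most $\eps|V(H)|$ vertices have their $r$-ball inside their own part.
\end{proposition}

In \cite{AGG19} this is stated for a random partition in which each $r$-ball lies inside one part with probability at least $2^{-O(r/\rho)}$. The form above follows by taking expectations. We also use the four-color theorem, Hall's theorem, the minimax theorem, and the fact that a bipartite planar graph has at most twice as many edges as vertices.

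\section{Strategies and Intuitions}\label{sec:overview}

\subsection{Overall Strategy}

We find a bounded set $Z$ and group almost all other vertices into small \emph{clusters}, each with at most two neighbors in $Z$. In the outer layers of a cluster, we pass gradually from a fixed coloring to one of several alternatives. The interiors of the clusters can then be recolored independently of one another. A minimax argument reduces equitability to the following task: for every ordering of the colors and every $j<k$, let the first $j$ colors reach noticeably more than a $j/k$ fraction of the vertices.

\subsection{Idea 1: The Cost of Leaving $Z$}

With six colors, a cluster has four colors that do not appear on its neighbors in $Z$. We can therefore use almost any coloring on the vertices outside $N(Z)$, and it is enough that $\Delta$ be a small multiple of $n$. With five colors, we need three steps away from $Z$ before the colors can be spread evenly. We lose the vertices within distance two of $Z$, which explains the threshold $\sqrt n$.

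\subsection{Idea 2: Only Two Colors Can Be Short}

For the sharp bound we cannot afford to lose $N(Z)$. Instead we give each color a \emph{worth}, an amount that it can collect while competing with any one other color. A vertex of large degree lowers the worth of its own color. However, it also simplifies the graph around it, and this raises the worth of the other colors. As a result, any three colors have total worth at least about $n/2$. This inequality lets us color $Z$ with seven colors, and it explains why only pairs of vertices appear in Theorem~\ref{thm:char}.

\section{The Proof}\label{sec:proof}

\subsection{Part 1: Cutting the Graph into Clusters}

Fix $r\ge1$, and let $Z\subseteq V$ and $K\subseteq V\setminus Z$. The \emph{attachments} of $K$ are its neighbors in $Z$. The \emph{depth} $d(v)$ of $v\in K$ is the minimum of $r+1$ and the distance in $G-Z$ from $v$ to $V\setminus(Z\cup K)$. The \emph{core} of $K$ consists of the vertices of depth $r+1$, that is, those whose $r$-ball in $G-Z$ lies in $K$. Clearly:
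\begin{itemize}
\item[(D)] the depths of adjacent vertices of $K$ differ by at most one, and every vertex of $K$ with a neighbor outside $K\cup Z$ has depth $1$.
\end{itemize}

\begin{lemma}\label{lem:clusters}
For all $r\ge1$ and $0<\eps<1$ there is $M\ge1$ such that every sufficiently large planar graph has a set $Z$ of at most $M$ vertices and disjoint sets $K\subseteq V\setminus Z$, called clusters, with the following properties.
\begin{enumerate}
\item[(a)] Each cluster has at most two attachments and at most $\eps n/(1+|Z|^2)$ vertices.
\item[(b)] The cores contain at least $(1-\eps)n$ vertices in total.
\item[(c)] If a cluster has two attachments, then some component of its core is adjacent to both.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho$ from Proposition~\ref{prop:padded} for the parameters $2r$ and $\eps/4$. Order $V$ by Proposition~\ref{prop:wcol}, and put $\omega=\binom{\rho+2}{2}(2\rho+1)$. Let $\pop(u)$ be the number of vertices from which $u$ is $\rho$-reachable, so that $\sum_u\pop(u)\le\omega n$. Define
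\[
\delta_0=1,\qquad M_i=\omega/\delta_i,\qquad \delta_{i+1}=\frac{\eps}{8\omega M_i^2}.
\]
The intervals $J_i=(\delta_{i+1}n,\delta_in]$ are disjoint. Hence, for some $i<\lceil4\omega/\eps\rceil$, the values $\pop(u)$ that lie in $J_i$ sum to at most $\eps n/4$. Let $Z=\{u:\pop(u)>\delta_in\}$. Then $|Z|\le M_i$, which is bounded in terms of $r$ and $\eps$.

Call $v\notin Z$ \emph{ordinary} if no $u$ with $\pop(u)\in J_i$ is $\rho$-reachable from $v$. At most $\eps n/4$ vertices outside $Z$ are not ordinary. Let $v$ be ordinary, and let $w$ be joined to $v$ by a path of length at most $\rho$ in $G-Z$. The least vertex $u$ of this path is $\rho$-reachable from both $v$ and $w$. As $u\notin Z$ and $v$ is ordinary, $\pop(u)\le\delta_{i+1}n$. So the $\rho$-ball around $v$ in $G-Z$ has at most $\omega\delta_{i+1}n=\eps n/(8M_i^2)$ vertices.

Partition $G-Z$ by Proposition~\ref{prop:padded}, and split each part into its components. Keep the components that contain an ordinary vertex. Each has at most $\eps n/(8M_i^2)$ vertices, which gives the size bound in (a). Suppose that $h$ of them have three or more attachments. Contracting these gives a bipartite planar graph, so $3h\le2(h+|Z|)$ and $h\le2M_i$. Discard them, losing at most $\eps n/4$ vertices. The remaining components are our provisional clusters. Since $|Z|\le\eps n/4$ for large $n$, at least $(1-\eps)n$ vertices have their $2r$-ball in $G-Z$ inside a provisional cluster.

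If a provisional cluster $K$ violates (c), replace it by the components of its core. Each of these has at most one attachment. If the $2r$-ball around $v$ lies in $K$, then the $r$-ball around $v$ is a connected subset of the core of $K$. So $v$ lies in the core of a new cluster, and (b) holds.
\end{proof}

\subsection{Part 2: From Approximate to Exact Balance}

An \emph{$\eps$-system} for $k$ colors consists of disjoint sets $R\subseteq V$, called \emph{regions}, and a nonempty family of \emph{options} for each region. An option gives each vertex $v$ of the region a nonempty list $L(v)\subseteq[k]$. A \emph{selection} chooses one option for each region. We require that:
\begin{itemize}
\item each region has at most $\eps n$ vertices, and their total size is $\nu\ge(1-\eps)n$;
\item for every selection, the vertices outside the regions can be colored so that \emph{every} choice of colors from the lists completes a proper $k$-coloring of $G$.
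\end{itemize}
For a selection and a set $S\subseteq[k]$, let $\cov(S)$ count the vertices in the regions whose list meets $S$. We call $S$ \emph{nontrivial} if $\emptyset\ne S\ne[k]$.

\begin{lemma}\label{lem:balance}
For all $k\ge2$ and $0<\eta<1$ there is $\eps>0$ such that a sufficiently large graph is equitably $k$-colorable if it has an $\eps$-system satisfying the following two conditions.
\begin{itemize}
\item[(H1)] For every ordering $c_1,\dots,c_k$ of the colors, some random selection satisfies
\[\E\cov(\{c_1,\dots,c_j\})\ge(j/k+\eta)\nu\qquad\text{for all }1\le j<k.\]
\item[(H2)] For every nontrivial $S$, some selection gives at least $\eta\nu$ vertices a list that meets both $S$ and its complement.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta'=2^{-k-1}\eta^2$. We first show that for every probability distribution $\mu$ on the nontrivial sets, some selection satisfies
\begin{equation}\label{eq:mu}
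\sum_S\mu(S)\cov(S)\ge(\bar\lambda+\eta')\nu,\qquad\text{where }\bar\lambda=\sum_S\mu(S)\frac{|S|}{k}.
\end{equation}
Let $\lambda_c=\sum_{S\ni c}\mu(S)$, so that $\bar\lambda$ is the average of the $\lambda_c$. Number the colors so that $\lambda_1\ge\dots\ge\lambda_k$. A vertex $v$ contributes at least $\max_{c\in L(v)}\lambda_c$ to the left side of \eqref{eq:mu}. Therefore the left side is at least
\[
\lambda_k\nu+\sum_{j<k}(\lambda_j-\lambda_{j+1})\cov([j]).
\]
By (H1), some selection makes this at least $(\bar\lambda+\eta(\lambda_1-\lambda_k))\nu$. This proves \eqref{eq:mu} if $\lambda_1-\lambda_k\ge2^{-k-1}\eta$.

Otherwise, apply (H2) to a set $S_0$ with $\mu(S_0)\ge2^{-k}$. Every vertex contributes at least $\lambda_k$. A vertex whose list meets $S_0$ and contains some $c\notin S_0$ contributes at least $\lambda_c+\mu(S_0)$. So the left side is at least $(\lambda_k+2^{-k}\eta)\nu\ge(\bar\lambda+2^{-k-1}\eta)\nu$, and \eqref{eq:mu} holds again.

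By the minimax theorem, there is a single random selection with $\E\cov(S)\ge(|S|/k+\eta')\nu$ for all nontrivial $S$. These expectations depend only on the distribution in each region, so we may make the regions independent. The variance of $\cov(S)$ is then at most $\sum_R|R|^2\le\eps n^2$. If $\eps$ is small and $n$ is large, Chebyshev's inequality and a union bound give a selection with
\[
\cov(S)\ge(|S|/k+\eta'/2)\nu\ge|S|\lceil n/k\rceil\qquad\text{for all nontrivial }S.
\]
Color the vertices outside the regions as in the definition of a system, and regard their colors as one-element lists. Create $n$ slots, with $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ slots of each color, and join each vertex to the slots whose color is in its list. The displayed inequality verifies Hall's condition for every set of slots that misses some color. Every other set of slots is adjacent to all $n$ vertices. A perfect matching is an equitable coloring.
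\end{proof}

\subsection{Part 3: Five Colors}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:degree}(a)]
Take $\eps$ from Lemma~\ref{lem:balance} for $k=5$ and $\eta=1/20$. Apply Lemma~\ref{lem:clusters} with $r=6$ and $\eps/2$. At most $M(1+\Delta^2)$ vertices are within distance two of $Z$. This is at most $\eps n/2$ when $\Delta\le\kappa\sqrt n$ for a small enough $\kappa$. Let $\varphi:V\to[4]$ be a proper coloring. Vertices outside the clusters keep their color under $\varphi$.

\medskip\noindent\emph{The system.}
Consider a cluster $K$. Rename the four classes and the corresponding colors so that its attachments lie in classes $1$ and $2$. A \emph{state} is an injection $\sigma:[4]\to[5]$, and a \emph{move} sends one class to the unused color. If $\sigma$ and $\sigma'$ are equal or one move apart, then $\sigma(i)\ne\sigma'(j)$ whenever $i\ne j$. A state is \emph{anchored} if $\sigma(1)=1$ and $\sigma(2)=2$.

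A \emph{route} is a sequence of states $\sigma_0,\dots,\sigma_6$ in which $\sigma_0$ is the identity, $\sigma_0,\dots,\sigma_3$ are anchored, and consecutive states are equal or one move apart. For $v\in K$, put
\[
h(v)=\min\{d(v)-1,\ 3+\operatorname{dist}_G(v,Z)\}.
\]
The region of $K$ is $R=\{v\in K:h(v)=6\}$. It consists of the core vertices at distance at least three from $Z$. Each route defines an option: a vertex $v\in R$ gets the list $\{\sigma_5(\varphi(v)),\sigma_6(\varphi(v))\}$, and a vertex $v\in K\setminus R$ gets the color $\sigma_{h(v)}(\varphi(v))$.

Adjacent vertices of $K$ use states that are equal or one move apart. A neighbor of $Z$ has $h\le4$, so its state is at most one move from an anchored state, and anchored states agree with $\varphi$ on the attachments. A vertex with a neighbor outside $K\cup Z$ has $h=0$. Hence every choice from the lists is proper, and we have an $\eps$-system.

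\medskip\noindent\emph{Claim: every state $\sigma$ with $\sigma(\{3,4\})\ne\{1,2\}$ is the last state of a route.}
The six placements of two classes on three colors form a $6$-cycle under moves. In particular, $\sigma_3$ can be any anchored state. It remains to reach $\sigma$ in three moves from some anchored state.

If $\sigma(3),\sigma(4)\notin\{1,2\}$, start with classes $3$ and $4$ at their targets. Then move classes $1$ and $2$ among the other three colors, which takes at most three moves. Otherwise, by symmetry, $\sigma(3)=1$ and $\sigma(4)\in\{3,4,5\}$. Name the other two colors of $\{3,4,5\}$ as $x,y$ so that $(\sigma(1),\sigma(2))$ is $(2,x)$, $(x,2)$, or $(x,y)$. Start with class $4$ at its target and class $3$ at $y$. Writing $i\to c$ for moving class $i$ to color $c$, we use, respectively,
\[
(2\to x,\ 1\to2,\ 3\to1),\qquad(1\to x,\ 3\to1),\qquad(1\to x,\ 3\to1,\ 2\to y).
\]
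This proves the claim.

\medskip\noindent\emph{Condition (H1).}
Let $q_1\ge\dots\ge q_4$ be the sizes of the classes within $R$. Send the class of rank $j$ to the color $c_j$. If this state is excluded by the claim, choose $j\in\{2,3\}$ such that exactly one of the ranks $j,j+1$ belongs to class $3$ or $4$, and exchange the colors of these two ranks. The resulting state is the last state of a route. We have $q_1+q_3\ge|R|/2$ and $q_1+q_2+q_4\ge2|R|/3$. So in every case the first one, two, three, and four colors cover at least $\frac14,\frac12,\frac23$, and all of $R$, respectively. Each fraction exceeds $j/5$ by at least $1/20$.

\medskip\noindent\emph{Condition (H2).}
Let $i$ be the largest class in $R$. Choose a color $c$ such that $S$ contains exactly one of $i$ and $c$. Let $\sigma_0,\dots,\sigma_4$ be the identity. If $c\ne5$, move class $c$ to color $5$ in step five. Move class $i$ to color $c$ in step six. Then at least $|R|/4$ vertices have the list $\{i,c\}$.

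Lemma~\ref{lem:balance} now gives an equitable $5$-coloring.
\end{proof}

\subsection{Part 4: Frames and Six Colors}

From now on, $k\ge6$ and $r\ge4^k+1$ are fixed. An \emph{$\eps$-frame} of $G$ consists of the following.
\begin{itemize}
\item A set $Z$ and disjoint clusters $K\subseteq V\setminus Z$. Each cluster has at most two attachments and a function $d:K\to[r+1]$ satisfying (D). Its core is $d^{-1}(r+1)$.
\item A division of the clusters into \emph{regular} and \emph{special} ones. The regular cores have at most $\eps n$ vertices each, and total size $\nu\ge(1-\eps)n$.
\item A subset $Q$ of the special cores such that $G[Q]$ is bipartite, and a proper coloring $\varphi:V\setminus Q\to[4]$.
\item Two \emph{ports} for each cluster, belonging to different classes. Every attachment is a port. Any remaining port is a \emph{dummy}, which has a class but no neighbors and is not a vertex of $G$.
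\end{itemize}

\begin{lemma}\label{lem:frame}
For every $0<\eps<1$ there is $M\ge1$ such that every sufficiently large planar graph has an $\eps$-frame with $|Z|\le M$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:clusters} with $\eps/2$. For each pair $\{a,b\}$ that is the set of attachments of some cluster, declare one such cluster special. By Lemma~\ref{lem:clusters}(c), its core contains an induced path $Q_{ab}$, possibly a single vertex, from a neighbor of $a$ to a neighbor of $b$. Let $Q$ be the union of these paths. By (D), there are no edges between different paths. The special clusters contain at most $\eps n/2$ vertices.

Add all the edges $ab$ to $G-Q$. The result is a minor of $G$, as we see by contracting each $Q_{ab}$ into $a$. Let $\varphi$ be a $4$-coloring of this planar graph. The two attachments of any cluster lie in different classes, and we add dummies as needed.
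\end{proof}

Fix a frame. A \emph{refinement} consists of a map $\pi:[k]\to[4]$ with $\pi(i)=i$ for $i\le4$, and a map $\psi:V\setminus Q\to[k]$ such that $\pi\circ\psi=\varphi$ and $\psi=\varphi$ outside $Z$. Such a $\psi$ is a proper coloring. A dummy of class $i$ gets the color $i$.

Consider a cluster $K$ with ports $a,b$. Their colors $A=\psi(a)$ and $B=\psi(b)$ are distinct. The other $k-2\ge4$ colors are \emph{free} for $K$. The color $A$ is \emph{blocked} at the neighbors of $a$, and $B$ is blocked at the neighbors of $b$. An \emph{assignment} is a map $\tau:[k]\to[4]$. It gives each $v\in K\setminus Q$ the list
\[
L_\tau(v)=\{c:\ \tau(c)=\varphi(v)\text{ and $c$ is not blocked at $v$}\}.
\]
Adjacent vertices get disjoint lists. A color $c$ \emph{serves} class $i$ if $\tau(c)=i$ and either $c$ is free or $c$ is the color of a port of class $i$. In that case $c$ belongs to the list of every vertex of class $i$ in $K\setminus Q$. An assignment is \emph{valid} if every class is served. For example, $\pi$ is valid, because color $i$ serves class $i$.

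\begin{lemma}\label{lem:system}
Take the regular cores as regions and the valid assignments as options. This is an $\eps$-system. If it satisfies (H1) for some $0<\eta\le1/k$, then it also satisfies (H2).
\end{lemma}

\begin{proof}
We first show that any two valid assignments for $K$ are joined by a sequence of valid assignments, changing the value of one color at a time. If some class has no free color, then another class has two, and we move one of them. Thus we reach an assignment in which every class has a free color. Next we send $A$ and $B$ to the classes of their ports.

With $A$ and $B$ fixed in this way, validity means that the other two classes are served by some ordered pair $(x,y)$ of distinct free colors. The remaining free colors can be changed at will. In particular, $x$ or $y$ can be replaced by any third free color. Such replacements connect all ordered pairs, so the valid assignments are connected.

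Given a valid $\tau$, we therefore have valid assignments $\pi=\tau_1,\tau_2,\dots,\tau_{r-1}=\tau_r=\tau$ in which consecutive terms differ in at most one color. (There are only $4^k<r$ assignments.) Two consecutive terms serve each class by a common color. Indeed, if they differ at $c$, then one of them does not send $c$ to that class, and we use its serving color.

Let the vertices outside the clusters and the vertices of depth $1$ keep their color under $\psi$. Give a vertex $v\notin Q$ of depth $j\in\{2,\dots,r\}$ a color from $L_{\tau_{j-1}}(v)\cap L_{\tau_j}(v)$. Give a core vertex $v\notin Q$ any color from $L_\tau(v)$. By (D), adjacent vertices of $K\setminus Q$ take their colors from the lists of a common assignment. The lists avoid conflicts with $Z$, and all other edges leaving $K$ are colored by $\psi$ at both ends. So $G-Q$ is properly colored.

For a special cluster, choose $\tau$ so that $A$, $B$, and two free colors serve the four classes. Use only these four colors on the vertices of $K\setminus Q$ of depth at least $r$. Then color $Q\cap K$ with two other free colors. This proves the first assertion.

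For (H2), we may assume that $|S|\ge3$, by passing to the complement. Fix $c\notin S$. In each regular cluster choose a free color $c'\in S$, and send both $c$ and $c'$ to the class with the most core vertices at which $c$ is not blocked. This extends to a valid assignment. If $c$ is not free, three more free colors are available. If $c$ is free, we use $A$, $B$, and two more free colors. The number of vertices whose list contains both $c$ and $c'$ is then the largest possible value of $\cov(\{c\})$. By (H1), this is at least $\nu/k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:degree}(b)]
Take $\eps\le1/2$ from Lemma~\ref{lem:balance} for $k=6$ and $\eta=1/24$. Take a frame from Lemma~\ref{lem:frame}, and let $\psi=\varphi$. If $\Delta\le n/(48M)$, then at most $\nu/24$ vertices have a neighbor in $Z$.

Given an ordering of the colors, send $c_1,\dots,c_4$ to the four classes of each regular core in decreasing order of size. Exactly four of the six colors are free, so we can place $c_5$ and $c_6$ so that every class has a free color. For $j\le5$ we obtain
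\[
\cov(\{c_1,\dots,c_j\})\ge\frac{\min\{j,4\}}{4}\,\nu-\frac{\nu}{24}\ge\Big(\frac j6+\frac1{24}\Big)\nu.
\]
Lemmas~\ref{lem:system} and~\ref{lem:balance} finish the proof.
\end{proof}

\subsection{Part 5: Seven or More Colors}

\paragraph{The Setup.}
Consider a regular core $R$ with ports $a,b$. Number the classes locally so that $a$ has class $1$, $b$ has class $2$, and $p_3\ge p_4$, where $p_i$ is the number of vertices of class $i$ in $R$. Choose $t\in\{1,2,4\}$ with $p_t$ largest, and put
\[
g=\frac{p_3+p_t}{2}=\max\Big\{\frac{p_i+p_j}{2}:\ i\ne j,\ \{i,j\}\ne\{1,2\}\Big\}.
\]
Let $u_i$ count the vertices of class $i$ in $R\setminus N(a)$, so that $u_1=p_1$. Let $s_a$ be the minimum of $g$ and the average of the two largest $u_i$. Define $s_b$ in the same way. For a dummy port this value is $g$.

\begin{lemma}\label{lem:ineq}
The following inequalities hold, as do those obtained by exchanging $a$ and $b$:
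\[
g\ge\frac{|R|}{4},\qquad s_a\ge\frac{|R\setminus N(a)|}{4},\qquad g+s_a\ge\frac{|R|}{3},\qquad g+s_a+s_b\ge\frac{|R|}{2}.
\]
\end{lemma}

\begin{proof}
We have $p_1,p_2\le p_t$ and $p_4\le\min\{p_3,p_t\}$. Hence $|R|\le2p_t+2p_3=4g$, which gives the first inequality. The second follows from the first and the definition of $s_a$.

If $s_a=g$, then $g+s_a\ge|R|/2$. Otherwise $s_a\ge p_1/2$, and
\[
|R|\le p_1+p_t+p_3+\tfrac12(p_3+p_t)\le2s_a+3g.
\]
This gives the third inequality. The fourth is clear if $s_a$ or $s_b$ equals $g$. Otherwise its left side is at least $(p_3+p_t+p_1+p_2)/2\ge|R|/2$.
\end{proof}

Let $Y\subseteq Z$ be contained in one class, so that it contains at most one port of $R$. Put $w_R(Y)=s_z$ if $Y$ contains a port $z$ of $R$, and $w_R(Y)=g$ otherwise. The \emph{worth} of $Y$ is $W(Y)=\sum_Rw_R(Y)$, summed over the regular cores. We write $W(z)$ for $W(\{z\})$. Since $s_a,s_b\le g$, Lemma~\ref{lem:ineq} gives
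\begin{align}
W(\emptyset)\ge\nu/4,\qquad W(z)&\ge(\nu-\deg z)/4,\label{eq:one}\\
W(Y_1)+W(Y_2)&\ge\nu/3&&\text{for disjoint subsets of the same class,}\label{eq:two}\\
W(Y_1)+W(Y_2)+W(Y_3)&\ge\nu/2&&\text{for disjoint sets, each within a class.}\label{eq:three}
\end{align}

We next show that seven colors suffice to give every color a large worth.

\begin{lemma}\label{lem:pack}
Let $k\ge7$ and $\theta<\nu/6$. If $W(z)\ge\theta$ for all $z\in Z$, then there is a refinement with $W(Z\cap\psi^{-1}(c))\ge\theta$ for every color $c$.
\end{lemma}

\begin{proof}
Call a set \emph{good} if its worth is at least $\theta$, and \emph{bad} otherwise. The empty set and all singletons are good. Let $Z_i=Z\cap\varphi^{-1}(i)$. By \eqref{eq:three}, at most two of $Z_1,\dots,Z_4$ are bad.

A bad $Z_i$ splits into three good sets. To see this, take a maximal good subset $Y$ and a vertex $z\in Z_i\setminus Y$. The set $Y\cup\{z\}$ is bad, so its complement in $Z_i$ is good by \eqref{eq:two}.

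Suppose that $Z_i$ does not split into two good sets, and let $Y_1,Y_2,Y_3$ be a partition into three good sets. Then the three sets $Y_j\cup Y_l$ are bad. In each core, their values $w_R$ sum to $g+2w_R(Z_i)$. Hence
\[
W(\emptyset)+2W(Z_i)<3\theta<\nu/2.
\]
If this happened for two classes $i\ne i'$, adding the inequalities would give $W(\emptyset)+W(Z_i)+W(Z_{i'})<\nu/2$, contrary to \eqref{eq:three}.

So the four sets $Z_i$ split into at most $1+1+2+3=7$ good sets. Give color $i$ to one part of $Z_i$, and give distinct colors from $\{5,6,7\}$ to the remaining parts. Colors that do not appear on $Z$ have worth $W(\emptyset)\ge\theta$.
\end{proof}

The last lemma shows that any two colors can collect their worths together, without leaving the other colors short.

\begin{lemma}\label{lem:order}
Fix a refinement and a regular core $R$. Put $w(A)=s_a$, $w(B)=s_b$, and $w(c)=g$ for free colors $c$. For every ordering $c_1,\dots,c_k$ there is a random valid assignment with the following property. If $x_j$ is the expected number of vertices of $R$ whose list meets $\{c_1,\dots,c_j\}$, then
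\[
x_1\ge w(c_1),\quad x_2\ge w(c_1)+w(c_2),\quad x_3\ge\tfrac49|R|,\quad x_4\ge\tfrac{11}{18}|R|,\quad x_5\ge\tfrac34|R|,\quad x_6=|R|.
\]
\end{lemma}

\begin{proof}
We may assume that $R\ne\emptyset$, and we scale all counts so that $|R|=1$. Each color has a \emph{favorite pair} of classes. For a free color it is $\{3,t\}$. For $A$ it consists of two classes with the largest $u_i$, and likewise for $B$.

Send $c_1$ and $c_2$ to distinct classes, each uniformly distributed on its favorite pair. This is possible because each pair can be ordered so that the two first entries differ and the two second entries differ. The bounds on $x_1$ and $x_2$ follow.

Place the remaining colors one at a time. Call a vertex \emph{covered} if its list contains a color already placed, and call a class \emph{open} if it has no free color yet. The color $A$ goes to class $1$, and $B$ goes to class $2$. A free color goes to an open class with the most uncovered vertices, or anywhere if no class is open. All uncovered vertices lie in open classes, so:
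\begin{itemize}
\item[$(*)$] a free color placed while $h$ classes are open covers at least a $1/h$ fraction of the uncovered vertices.
\end{itemize}
The first four free colors go to distinct classes. Thus the assignment is valid and $x_6=1$. It remains to bound $x_3$, $x_4$, and $x_5$.

\medskip\noindent\emph{Case 1: $c_1$ and $c_2$ are free.}
Here $x_3\ge x_2=2g\ge1/2$, and two classes are open after $c_2$. One of $c_3,c_4,c_5$ is free, so $x_5\ge3/4$ by $(*)$. If $c_3$ or $c_4$ is free, then also $x_4\ge3/4$. Otherwise $\{c_3,c_4\}=\{A,B\}$, and the first four colors cover classes $1$, $2$, and $3$. If $t=4$, they cover class $4$ as well. If $t\ne4$, then $p_4\le\min\{p_3,p_t\}$ gives $p_4\le1/3$. So $x_4\ge2/3$.

\medskip\noindent\emph{Case 2: $\{c_1,c_2\}=\{A,B\}$.}
Let $y$ be the expected amount that these two colors cover in classes $1$ and $2$, and let $y'$ be the expected amount in classes $3$ and $4$. The color $c_3$ covers at least half of what remains in classes $3$ and $4$. Hence
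\[
x_3\ge y+y'/2+(p_3+p_4)/2.
\]
The color $A$ contributes at least $p_1/2$ to $y+y'/2$. This is clear if class $1$ is in its favorite pair, and otherwise both classes $i$ of that pair have $u_i\ge p_1$. Similarly, $B$ contributes at least $p_2/2$. So $x_3\ge1/2$, and $(*)$ gives $x_4\ge2/3$ and $x_5\ge5/6$.

\medskip\noindent\emph{Case 3: exactly one of $c_1,c_2$ is free.}
By symmetry, $\{c_1,c_2\}=\{A,c\}$ with $c$ free. We have $x_2\ge s_a+g\ge1/3$, and three classes are open after $c_2$.

Suppose first that $c_3=B$. This color covers class $2$. The favorite pair of $A$ contains a class $i\ne2$ with $u_i\ge p_1$, so $A$ covers at least $p_1/2$ outside class $2$ in expectation. Outside class $2$, the color $c$ covers $(p_3+p_t)/2$ in expectation if $t\ne2$, and $p_3/2$ if $t=2$. Since $p_t\ge p_4$, both possibilities give $x_3\ge(p_1+p_2+p_3+p_4)/2=1/2$. By $(*)$, $x_4\ge2/3$ and $x_5\ge5/6$.

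If $c_3$ and $c_4$ are both free, then $(*)$ gives $x_3\ge5/9$ and $x_5\ge x_4\ge7/9$.

Finally, suppose that $c_3$ is free and $c_4=B$. In this case only, we modify the procedure and place $c_3,c_4$ in a uniformly random order. If $c_3$ goes first, the conditional values of $x_3$ and $x_4$ are at least $5/9$. If $B$ goes first, they are at least $1/3$ and $2/3$, the latter by the case $c_3=B$. Averaging gives $x_3\ge4/9$ and $x_4\ge11/18$. The color $c_5$ is free and is placed while two classes are open, so $x_5\ge29/36>3/4$.
\end{proof}

\begin{proposition}\label{prop:worth}
For all $k\ge7$ and $\eta>0$ there is $\eps>0$ such that a sufficiently large graph is equitably $k$-colorable if it has an $\eps$-frame with $W(z)\ge(1/k+\eta)n$ for all $z\in Z$.
\end{proposition}

\begin{proof}
We may assume that $\eta<\min\{1/63,1/k\}$. Then $\theta=(1/k+\eta)\nu<\nu/6$, and we take the refinement from Lemma~\ref{lem:pack}. For each color $c$, the values $w(c)$ of Lemma~\ref{lem:order} sum over the regular cores to $W(Z\cap\psi^{-1}(c))\ge\theta$. Applying Lemma~\ref{lem:order} in each core therefore gives (H1) for $j=1,2$.

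For $j=3,4,5$, the fractions $\frac49,\frac{11}{18},\frac34$ exceed $j/7\ge j/k$ by at least $1/63$. For $6\le j<k$, all of $\nu$ is covered, and $1\ge j/k+1/k$. So (H1) holds, and Lemmas~\ref{lem:system} and~\ref{lem:balance} apply.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:degree}(c)]
Fix $\gamma>0$, and let $\Delta\le(1-4/k-\gamma)n$. Take $\eps\le\gamma/2$ from Proposition~\ref{prop:worth} for $\eta=\gamma/8$, and take an $\eps$-frame. By \eqref{eq:one}, every $z\in Z$ has $W(z)\ge((1-\eps)n-\Delta)/4\ge(1/k+\gamma/8)n$.
\end{proof}

\section{Consequences and Sharpness}\label{sec:cons}

\subsection{Graphs with Arbitrary Degrees}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity was noted in the introduction. Suppose that every two vertices can be placed. Put $\xi=1/100$ and $r=4^k+1$. Choose $\eps<\xi$ so that Proposition~\ref{prop:worth} applies to $2\eps$-frames with $\eta=\xi/2$ and with $k$, $k-1$, or $k-2$ colors. Take an $\eps$-frame of $G$.

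If $|I|\le n/2$, this frame restricts to a $2\eps$-frame of $G-I$. We keep the depths and classes, and a deleted port becomes a dummy of the same class. In a core $R$, each of $g,s_a,s_b$ decreases by at most $|I\cap R|/2$, apart from the value of a deleted port, which we no longer need. So the worth of each vertex of $Z\setminus I$ decreases by at most $|I|/2$.

If every $z\in Z$ has $W(z)\ge(1/k+\xi)n$, we apply Proposition~\ref{prop:worth} directly. Otherwise, choose $z_1$ with $W(z_1)<(1/k+\xi)n$. There are two cases.
\begin{itemize}
\item Every other $z\in Z$ has $W(z)\ge(\frac3{2k}+\xi)n$. By hypothesis, $z_1$ lies in an independent set $I$ of size $\lfloor n/k\rfloor$. Delete $I$, and put $k'=k-1$. The remaining vertices of $Z$ have worth at least $(1/k+\xi)n$.
\item Some $z_2\ne z_1$ has $W(z_2)<(\frac3{2k}+\xi)n$. Delete two independent sets that place $z_1$ and $z_2$, and put $k'=k-2$. We have deleted at most $(2n+1)/k$ vertices. By \eqref{eq:three}, the remaining vertices of $Z$ have worth at least
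\[
\frac\nu2-\Big(\frac5{2k}+2\xi\Big)n-\frac{2n+1}{2k}\ \ge\ \Big(\frac1k+\xi\Big)n.
\]
Here we used $\frac12-\frac9{2k}\ge\frac1{20}$.
\end{itemize}
In both cases the number $n'$ of remaining vertices satisfies $\lfloor n/k\rfloor\le n'/k'\le\lfloor n/k\rfloor+1$. For large $n$, all remaining worths are thus at least $(1/k'+\xi/2)n'$. Proposition~\ref{prop:worth} gives an equitable $k'$-coloring of the remaining graph. Its classes and the deleted sets all have size $\lfloor n/k\rfloor$ or $\lfloor n/k\rfloor+1$, so they form an equitable $k$-coloring of $G$.
\end{proof}

The bound of \cite{KYY26} is optimal in the worst case. For $k\ge10$ we obtain the optimal bound for each large graph.

\begin{corollary}\label{cor:bounded}
Fix $k\ge10$. Let $G$ be a sufficiently large planar graph, and let $m\ge n/k$ be an integer. Then $G$ has a $k$-coloring with at most $m$ vertices of each color if and only if every two vertices lie in the union of two disjoint independent sets of size at most $m$ each and of total size at least $n-(k-2)m$.
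\end{corollary}

\begin{proof}
For necessity, take two color classes that cover the two vertices. For sufficiency, add $km-n$ isolated vertices. Any two sets as in the statement can be padded with new vertices to size exactly $m$. A new vertex can also replace any member of either set. Hence every two vertices of the enlarged graph can be placed, and Theorem~\ref{thm:char} applies.
\end{proof}

\subsection{Extremal Examples}

We now prove the upper bounds in Theorem~\ref{thm:degree}, together with Theorem~\ref{thm:counter}. To \emph{hang} a graph on a vertex or an edge is to add it and join all its vertices to that vertex or to both ends of that edge. Hanging a path on an edge, or a triangle on a vertex, preserves planarity, because it glues a planar graph along an edge or a vertex.

We also use a simple observation. Suppose that $G$ has two disjoint independent sets, each of which has at least $n/k+3$ vertices outside $N(v)$ for every vertex $v$. Then every two vertices can be placed.

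\paragraph{One large vertex.}
Take a star with $D$ leaves, and cover the other $n-D-1$ vertices by disjoint copies of $K_4$ and at most one smaller clique. The color of the center appears at most $1+\lceil(n-D-1)/4\rceil$ times. For $k\ge7$ and $D=\lceil(1-4/k)n\rceil+10$, this is less than $\lfloor n/k\rfloor$. This completes Theorem~\ref{thm:degree}(c).

\paragraph{Five colors.}
Let $\ell=\lfloor\sqrt n\rfloor-1$. Hang a path $x_0\dots x_\ell$ on an edge $uv$. On each edge $x_{i-1}x_i$, hang a path $P_i$ with $\ell$ vertices. Add isolated vertices to reach order $n$. The maximum degree is $2\ell+4\le2\sqrt n+2$.

Consider a $5$-coloring in which $u$ and $v$ have colors $1$ and $2$. The vertices $x_{i-1}$ and $x_i$ use two of the colors $3,4,5$, and the third appears on at most $\lceil\ell/2\rceil$ vertices of $P_i$. So colors $1$ and $2$ appear on at least $\ell\lfloor\ell/2\rfloor=(1/2-o(1))n$ vertices in total. This exceeds $2\lceil n/5\rceil$, and Theorem~\ref{thm:degree}(a) follows.

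Alternate vertices of the paths $P_i$ form two disjoint independent sets of size $(1/2-o(1))n$. By the observation, every two vertices can be placed.

\paragraph{Six colors.}
Let $\ell=\lceil n/27\rceil+3$. Hang a path $x_1\dots x_5$ on an edge $uv$. On its four edges, in order, hang paths with $4\ell$, $2\ell$, $2\ell$, and $4\ell$ vertices. Hang $\ell$ triangles on each of $x_1,x_3,x_5$. Cover the remaining $n-21\ell-7$ vertices by disjoint copies of $K_4$ and at most one smaller clique. The maximum degree is $7\ell+4=7n/27+O(1)$.

The independence numbers of the four hung paths and the triangles sum to $9\ell$. For each $i$, the pieces adjacent to $x_i$ account for exactly $3\ell$ of this sum. In a $6$-coloring, only four colors are available for $x_1,\dots,x_5$, so two of them share a color. These two are nonadjacent, so they are adjacent to disjoint collections of pieces. Their color therefore appears at most
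\[
5+3\ell+\Big\lceil\frac{n-21\ell-7}{4}\Big\rceil\le\frac{n-9\ell}{4}+4<\Big\lfloor\frac n6\Big\rfloor
\]
times. This completes Theorem~\ref{thm:degree}(b).

The pieces and the copies of $K_4$ contain two disjoint independent sets of size $10.5\ell-O(1)$, each taking half of every path and one vertex of every clique. Any vertex has at most $3\ell+O(1)$ neighbors in each set. Since $n/6=4.5\ell+O(1)$, every two vertices can be placed. Together with the previous example, this proves Theorem~\ref{thm:counter} for $k=5,6$.

\paragraph{Seven and eight colors.}
Start with a triangle $abc$, and hang $5\ell-1$ single vertices on each of $ac$ and $bc$. Then add $2\ell$ disjoint copies of $K_4$. In each copy, with vertices $p,q,x,y$, join $p$ and $q$ to both $a$ and $b$. Join $x$ to $a$ in half of the copies, and to $b$ in the other half. Each copy together with $a$ and $b$ arises from the clique $abpq$ by twice inserting a vertex into a triangular face. So the graph is planar.

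We have $n=18\ell+1$, $\deg a=\deg b=10\ell+1$, and $\deg c=10\ell$. For large $\ell$, the two vertices of largest degree are $a$ and $b$. They can be placed, using the vertices hung on $bc$ and on $ac$, respectively. However, an independent set containing $c$ has at most $2\ell+1$ vertices. For $k\le8$ and large $\ell$, this is less than $\lfloor n/k\rfloor$. This completes the proof of Theorem~\ref{thm:counter}.

\section{Conclusion}\label{sec:concl}

We have determined the order of the degree threshold for equitable $k$-coloring of planar graphs for every $k\ge5$, and its leading constant for every $k\ge7$. From ten colors on, a large planar graph can fail to be equitably colorable only because of two of its vertices.

Two gaps remain. The first is the leading constant for six colors, where we expect our construction to be extremal.

\begin{conjecture}
$D_6(n)=(7/27+o(1))n$.
\end{conjecture}

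The second lies between Theorems~\ref{thm:char} and~\ref{thm:counter}. Our proof needs ten colors because the two deleted independent sets are arbitrary and may lower the worth of a third vertex.

\begin{question}
Does Theorem~\ref{thm:char} hold for $k\in\{7,8,9\}$?
\end{question}

\begin{thebibliography}{AGG+19}
\small
\bibitem[AGG+19]{AGG19} I. Abraham, C. Gavoille, A. Gupta, O. Neiman, and K. Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. \emph{SIAM J. Comput.} 48 (2019). arXiv:1311.3048.
\bibitem[AH77]{AH77} K. Appel and W. Haken. Every planar map is four colorable, Parts I and II (Part II with J. Koch). \emph{Illinois J. Math.} 21 (1977), 429--567.
\bibitem[Alb98]{Alb98} M. O. Albertson. You can't paint yourself into a corner. \emph{J. Combin. Theory Ser. B} 73 (1998), 189--194.
\bibitem[AM99]{AM99} M. O. Albertson and E. H. Moore. Extending graph colorings. \emph{J. Combin. Theory Ser. B} 77 (1999), 83--95.
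\bibitem[BG83]{BG83} B. Bollob\'as and R. K. Guy. Equitable and proportional coloring of trees. \emph{J. Combin. Theory Ser. B} 34 (1983), 177--186.
\bibitem[Cha09]{Cha09} G. J. Chang. A note on equitable colorings of forests. \emph{European J. Combin.} 30 (2009), 809--812.
\bibitem[CL94]{CL94} B.-L. Chen and K.-W. Lih. Equitable coloring of trees. \emph{J. Combin. Theory Ser. B} 61 (1994), 83--87.
\bibitem[CM25]{CM25} D. W. Cranston and R. Mahmoud. Equitably coloring planar and outerplanar graphs. arXiv:2509.16123, 2025.
\bibitem[HOQ+17]{HOQ17} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66 (2017), 129--144.
\bibitem[HS70]{HS70} A. Hajnal and E. Szemer\'edi. Proof of a conjecture of P. Erd\H{o}s. In \emph{Combinatorial Theory and Its Applications II}, North-Holland, 1970, 601--623.
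\bibitem[KKX25]{KKX25} H. A. Kierstead, A. Kostochka, and Z. Xiang. Results and problems on equitable coloring of graphs. arXiv:2504.14711, 2025.
\bibitem[KNP05]{KNP05} A. V. Kostochka, K. Nakprasit, and S. V. Pemmaraju. On equitable coloring of $d$-degenerate graphs. \emph{SIAM J. Discrete Math.} 19 (2005), 83--95.
\bibitem[KPR93]{KPR93} P. Klein, S. A. Plotkin, and S. Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, 1993, 682--690.
\bibitem[KYY26]{KYY26} K. Kawarabayashi, H. Yoneda, and M. Yoneda. The balanced four-color theorem. arXiv:2607.13025, 2026.
\bibitem[NO12]{NO12} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\end{thebibliography}

\end{document}
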